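\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{{\bf C}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\bP}{{\bf P}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cF}{{\cal F}}
\newcommand{\qed}{\hfill$\Box$\bigskip}
\begin{document}

\title{A vanishing theorem for all Schur powers\\ of an ample vector bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $E$ be an ample vector bundle of rank $e$ on a smooth complex
projective variety $X$ of dimension $n$, and let $S_I$ be the Schur functor
of a partition $I$. Laytimi and Nahm [L-N1] asked for the best vanishing
theorem for the groups $H^{p,q}(X,S_IE)$ in terms of $e$ and $n$.

The known theorems [Gr, LeP, Dem, Ma, L-N1, L-N2, Ch, Ar] require either a
twist by $\det E$ or a lower bound on $p+q-n$ which grows with $I$.
For $H^{n,q}(X,S^kE)$ the condition is $q>k(e-1)$, which is empty when
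$e\geq2$ and $k\geq n$. Serre's theorem takes over only beyond a value of
$k$ depending on $E$. A range independent of $k$ is known for normal
bundles in projective space [Fa]. For general ample bundles of rank at least
two we know of none, apart from the elementary case $p=q=n$.

We prove that $H^{p,q}(X,S_IE)$ vanishes for {\it every} non-zero partition
as soon as
$$p+q>2n-n/2^{e-1}.$$
In rank two this range is optimal. In that rank we also find the optimal
theorem for each individual partition, leaving out one value of $q$.
In higher rank the denominator $2^{e-1}$ cannot be lowered below $e$,
but we do not determine its best value.

The proof shows that $E$ becomes an iterated extension of ample line
bundles on a variety of dimension $\lceil n/2^{e-1}\rceil$ which detects the
cohomology of $X$ in low degrees. This rests on a second theorem, a
numerical criterion for ampleness on general complete intersections of
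large degree.

\section{Statement and Results}

Varieties are irreducible and projective over $\C$, and $X$ is smooth of
dimension $n$. We write $H^{p,q}(X,\cF)=H^q(X,\Omega^p_X\otimes\cF)$.
The space $\bP(E)$ parametrises quotient lines.
\medskip

{\bf Theorem 2.1 :} {\it Let $E$ be an ample vector bundle of rank $e$ and
$L$ a nef line bundle on $X$. For every non-zero partition $I$,
$$H^{p,q}(X,S_IE\otimes L)=0\qquad\mbox{when}\qquad
p+q>2n-\frac{n}{2^{e-1}}\ .$$}

For $e=1$ this is the Kodaira-Akizuki-Nakano theorem. For $e=2$ the Schur
powers are the bundles $S^kE\otimes(\det E)^l$, and one can say more.
\bigskip

{\bf Theorem 2.2 :} {\it Let $k,l\geq0$ be integers, not both zero, and let
$p,q\leq n<p+q$. Suppose that one of the following three conditions holds:

(i) $p+q>n+k$,

(ii) $\max(p,q)>n-l$,

(iii) $p+q>3n/2-2l$.

\noindent Then $H^{p,q}(X,S^kE\otimes(\det E)^l)=0$ for every ample bundle
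$E$ of rank two on an $n$-fold $X$. If none of them holds, this group is
non-zero for some such pair $(X,E)$, provided that $q\neq n-l$ or
$(k,l)=(p+q-n,0)$.}
\bigskip

Conditions (i) and (ii) come from the usual Borel-Le Potier argument, compare
[Ma, L-N1]. The new condition is (iii). The case $(k,l)=(p+q-n,0)$ shows
that in rank two no pair with $p+q>n$ can be added to the range of
theorem 2.1.

We deduce theorem 2.1 from the following statement.
\bigskip

{\bf Theorem 2.3 :} {\it Let $E$ be ample of rank $e$ on $X$, let $\cF$ be
any vector bundle on $X$, and put $m=\lceil n/2^{e-1}\rceil$. There are a
smooth variety $Y$ of dimension $m$ and a finite morphism $g:Y\to X$ such
that $g^*E$ has a filtration whose quotients are ample line bundles, and
$$g^*:H^{a,b}(X,\cF)\longrightarrow H^{a,b}(Y,g^*\cF)$$
is injective for $a+b\leq m$.}
\bigskip

The main work goes into the next theorem, which is proved in section 3.
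\bigskip

{\bf Theorem 2.4 :} {\it Let $f:P\to\bP^{N_1}$ be a morphism from a
variety, $H=f^*\cO(1)$, $L$ an $f$-ample $\Q$-divisor class, and $r\geq1$.
The following are equivalent.

(a) For every subvariety $Z\subset P$, of dimension $d$, one has
$$L^j\cdot H^{d-j}\cdot Z\geq0\qquad\mbox{for}\qquad0\leq j\leq d-r\ .$$

(b) For every rational $\epsilon>0$ and all sufficiently large $M$, the class
$L+\epsilon H$ is ample on the inverse image of the intersection of $r$
general hypersurfaces of degree $M$.}
\bigskip

When $P$ is a projective bundle, this is a restriction theorem for vector
bundles, in the spirit of the theorem of Mehta and Ramanathan for curves
[M-R]. K\"uronya [K\"u] showed that ampleness on general complete
intersections implies asymptotic vanishing theorems. For smooth $P$ and ample
$H$, inequalities of type (a) also govern the complex Hessian equation, by
a recent theorem of Chen, Nie and Xu [C-N-X]. Our proof is algebraic and
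does not use these results.
\medskip

We first show how theorem 2.4 implies theorems 2.3 and 2.1. The following
form of the Lefschetz theorem is standard.
\bigskip

{\bf Lemma 2.5 :} {\it Let $P$ be smooth, $H$ very ample and $\cF$ a vector
bundle on $P$. For $M$ large, let $Y$ be a smooth complete intersection of
members of $|MH|$. Then $H^{a,b}(P,\cF)\to H^{a,b}(Y,\cF)$ is injective
for $a+b\leq\dim Y$.}
\medskip

{\it Proof:} By Serre vanishing and duality,
$H^b(P,\Omega^i_P\otimes\cF(-jMH))=0$ for $b<\dim P$, all $i$ and all
$j\geq1$. The Koszul complex of $Y$ then shows that $H^{a,b}(P,\cF)$ injects into
$H^b(Y,\Omega^a_P\otimes\cF)$ for $b\leq\dim Y$, and that
$$H^b(Y,\Omega^i_P\otimes\cF(-jMH))=0\qquad\mbox{for}\quad b<\dim Y,\ j\geq1\ .$$
The conormal bundle $N^*$ of $Y$ is a sum of copies of $\cO_Y(-MH)$, and we
have an exact sequence
$$0\to S^aN^*\to\cdots\to N^*\otimes\Omega_P^{a-1}|_Y\to\Omega^a_P|_Y\to
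\Omega^a_Y\to0\ .$$
The groups $H^{b+j-1}(Y,S^jN^*\otimes\Omega_P^{a-j}\otimes\cF)$ with
$1\leq j\leq a$ vanish when $a+b\leq\dim Y$. Hence
$H^b(Y,\Omega^a_P\otimes\cF)$ injects into $H^{a,b}(Y,\cF)$.
\qed

With the Kodaira-Akizuki-Nakano theorem on $Y$ and Serre duality, this gives a
purely numerical vanishing theorem for line bundles.
\bigskip

{\bf Corollary 2.6 :} {\it Let $H$ be very ample on $X$ and let $L$ be a line
bundle. If $L-\epsilon H$ satisfies (a) for some rational $\epsilon>0$, then
$H^{p,q}(X,L)=0$ for $p+q>n+r$.}
\bigskip

We write $E\langle\delta\rangle$ for the twist of $E$ by a $\Q$-divisor class
$\delta$, as in [Laz, 6.2].
\bigskip

{\bf Bloch-Gieseker Theorem [B-G], [Laz, 8.2.1] :} {\it A nef $\Q$-twisted
bundle of rank $d$ on a variety of dimension $d$ has $c_d\geq0$.}
\bigskip

{\bf Proposition 2.7 :} {\it Let $E$ be ample of rank $e\geq2$, and let $E'$
be the kernel of $E\to\cO(1)$ on $\bP(E)$. There is a very ample divisor $H$
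on $\bP(E)$ such that, for $M$ large, $E'$ is ample on a general complete
intersection $Y$ of members of $|MH|$ of dimension $\lceil n/2\rceil$.}
\medskip

{\it Proof:} Put $h=c_1(E)$ and choose a rational $\eta$ with $0<\eta<1/e$ such
that $E\langle-\eta h\rangle$ is ample. The variety $P=\bP(E')$ has dimension
$n+2e-3$. Let $x$ and $y$ be the tautological classes of
$E\langle-\eta h\rangle$ and $E'\langle-\eta h\rangle$. A multiple $H$ of $x$ is
very ample on $\bP(E)$ and defines a morphism $f:P\to\bP^{N_1}$. The class $y$
is $f$-ample.

On $P$ the pull-back of $E$ has a quotient $Q_2$ of rank two, which in turn
has the quotient $Q_1=\cO_{\bP(E)}(1)$. After the twist by $-\eta h$ both are
nef, with top Chern classes $xy$ and $x$. Apply the Bloch-Gieseker theorem to
$Q_2^{\oplus j}\oplus Q_1^{\oplus(d-2j)}$, so twisted. For every subvariety
$Z\subset P$ of dimension $d$ we get
$$y^j\cdot x^{d-j}\cdot Z=(xy)^j\cdot x^{d-2j}\cdot Z\geq0\qquad
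\mbox{for}\quad2j\leq d\ .$$
Put $r=n+e-1-\lceil n/2\rceil$. Then $d\leq\dim P\leq2r$, so $j\leq d-r$ implies
$2j\leq d$. Thus $y$ satisfies (a), and by theorem 2.4 the twisted bundle
$E'\langle-\eta(h-x/2)\rangle$ is ample on $Y$.

Its first Chern class $(1-e\eta)h-(1-(e-1)\eta/2)x$ is therefore ample on $Y$.
Since $h$ and $x$ are nef and $(e-1)\eta<1$, the class $h-x/2$ is ample on
$Y$ too. Twisting back by $\eta(h-x/2)$, we find that $E'$ is ample on $Y$.
\qed

{\it Proof of theorem 2.3:} For $e=1$ take $Y=X$. For $e\geq2$, the projective
bundle formula shows that $H^{a,b}(X,\cF)$ injects into $H^{a,b}(\bP(E),\cF)$.
Choose $Y_1\subset\bP(E)$ as in proposition 2.7, with $M$ large enough for
lemma 2.5. On $Y_1$ the bundle $E$ is an extension of the ample line bundle
$\cO(1)$ by the ample bundle $E'$. In particular $Y_1\to X$ is finite. Now use
induction on the rank for $(Y_1,E')$.
\qed

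{\it Proof of theorem 2.1:} Apply theorem 2.3 with $\cF=(S_IE\otimes L)^*$.
The bundle $g^*\cF$ is filtered by duals of ample line bundles, so
$H^{a,b}(Y,g^*\cF)=0$ for $a+b<m$ by the Kodaira-Akizuki-Nakano theorem.
Hence $H^{a,b}(X,\cF)=0$ in this range. Serre duality, with $a=n-p$ and $b=n-q$,
finishes the proof.
\qed

\section{Proof of theorem 2.4}

A general complete intersection meets a given $Z$ properly. So (b) gives
$(L+\epsilon H)^j\cdot H^{d-j}\cdot Z\geq0$ for $j\leq d-r$, and (a) follows.

For the converse we need five lemmas. Replacing $L$ by a multiple, we may
assume that
$$P\subset\Pi=\bP^{N_1}\times\bP^{N_2},\qquad L=H'-\lambda H,\qquad\lambda\geq0\ ,$$
where $N_1,N_2\geq1$, $f$ is the first projection, and $H,H'$ are the two
hyperplane classes. Let $z,w$ be the homogeneous coordinates of the factors.
The class $G=H+H'$ gives the Segre embedding $\Pi\subset\bP^N$. The degree
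$\deg W$ and the Hilbert function $h_W$ of a subvariety $W$ refer to this
embedding, and $\phi_W$ denotes the Hilbert function of $f(W)\subset\bP^{N_1}$.
We call $W$ {\it horizontal} if $f(W)$ is not a point. In that case
$\phi_W(t)\geq t+1$. Let $c(W)$ be the transcendence degree over $\Q$ of the
field of definition of $W$.

For each $M$ fix forms $F_1,\ldots,F_r$ of degree $M$ in $z$ whose coefficients
are algebraically independent over $\Q$. Let $V=V_M\subset\Pi$ be their zero
scheme. A derivation $\partial$ of the field $\C$ acts on polynomials through
their coefficients. We use two facts about this action.
\medskip

(A) Let $K\subset\C$ be a field of transcendence degree at most $c$, let $T$ be a
space of forms of degree $M$ in $z$ with $\dim T>c$, and let $1\leq i\leq r$.
There is a derivation $\partial$ vanishing on $K$ with
$0\neq\partial F_i\in T$ and $\partial F_j=0$ for $j\neq i$. Indeed, the tuples
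$(\partial F_1,\ldots,\partial F_r)$ take all possible values, and vanishing
on $K$ amounts to at most $c$ linear conditions on $\partial$.
\medskip

(B) Let $W$ be a variety in an affine space with coordinates $u$. Extend
$\partial$ to $\C(W)$ and put $v=\partial(u|_W)$. If a polynomial $g$ vanishes
on $W$, the chain rule gives $\partial g=-dg(v)$ on $W$.
\bigskip

{\bf Lemma 3.1 :} {\it Let $Z\subset\Pi$ and $W\subset Z\cap V$ be subvarieties
with $\phi_W(M)>c(Z)$. At the generic point of $W$ the differentials
$dF_1,\ldots,dF_r$ are independent on the tangent space of $Z$. Moreover
$\dim Z\geq\dim W+r$.}
\medskip

{\it Proof:} Let $K$ be the algebraic closure of the field of definition of $Z$.
By (A), for each $i$ there is a derivation $\partial$ which kills $K$ and the
$F_j$ with $j\neq i$, and such that $\partial F_i$ does not vanish on $W$. By
(B), applied to the equations of $Z$ over $K$ and to the $F_j$, the vector $v$ is
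tangent to $Z$, and $dF_j(v)\neq0$ exactly for $j=i$. This proves the first
assertion. For the second, replace $Z$ by the smallest variety defined over $K$
which contains $W$. This variety is smooth at the generic point of $W$, so the
first assertion gives the inequality.
\qed

{\bf Lemma 3.2 :} {\it Let $W$ be a subvariety of any projective space
$\bP^\nu$, and let $J$ be the space of forms of degree $t$ vanishing on $W$.
Every component $Z$ of the zero set of $J$ satisfies $c(Z)\leq\nu\,h_W(t)$.}
\medskip

{\it Proof:} Choose $g_1,\ldots,g_\rho\in J$, with $\rho\leq\nu$, whose
differentials span those of all elements of $J$ at the generic point of $W$.
If $\partial g_1,\ldots,\partial g_\rho$ vanish on $W$, then
$\partial J\subset J$ by (B). This means that $\partial$ kills the coefficients
of the reduced echelon basis of $J$. We have imposed at most $\nu h_W(t)$ linear
conditions on $\partial$, so these coefficients generate a field of
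transcendence degree at most $\nu h_W(t)$. The variety $Z$ is defined over its
algebraic closure.
\qed

In particular $c(Z)$ is bounded in terms of $\deg Z$, since $Z$ is the zero set
of forms of degree $\deg Z$.

For a hypersurface in projective space, the next lemma is due to Chen and Yang
[C-Y], see also [H-K-M]. We need it for complete intersections and in a relative
form.
\bigskip

{\bf Lemma 3.3 :} {\it For every $s$ there is an $s'$ with the following
property for large $M$. Every horizontal subvariety $W\subset V$ with
$\deg W\leq sM^r$ lies in a subvariety of $\Pi$ of dimension $\dim W+r$ and
degree at most $s'$.}
\medskip

{\it Proof:} We first show that every horizontal $\Gamma\subset V$ satisfies
$$\phi_\Gamma(M)\geq\frac{(M/2N_1)^{r+1}}{(r+1)!}\ .\eqno(1)$$
Put $t=[M/2N_1]$ and $\phi=\phi_\Gamma$. The coordinate ring of $f(\Gamma)$ is a
domain, so $\phi(a+b)\geq\phi(a)+\phi(b)-1$. Hence
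$$\phi(M)\geq2N_1(\phi(t)-1)+1>N_1\phi(t)\ .$$
Let $Z_0\supset f(\Gamma)$ be a component of the zero set of the forms of degree
$t$ vanishing on $f(\Gamma)$. Lemma 3.2 gives $c(Z_0)<\phi(M)$. Lemma 3.1, applied
to the products of $Z_0$ and $f(\Gamma)$ with $\bP^{N_2}$, gives
$\dim Z_0\geq r+1$. As $Z_0$ and $f(\Gamma)$ have the same equations of degree
$t$, we get $\phi(t)\geq\binom{t+r+1}{r+1}$, and (1) follows.

Now put $j=\dim W$ and $t_i=2^i[\delta M]$ for $0\leq i\leq N$, where $\delta>0$
will be chosen below. The forms of degree $t_i$ on $\bP^N$ which vanish on $W$
define a closed subset of $\Pi$. Choose components
$U_0\supset\cdots\supset U_N\supset W$ of these sets. For dimension reasons two
consecutive ones are equal. Call this variety $U$ and the two degrees $t$ and $2t$.
The inequality between degree and codimension for the $2t$-uple embedding of $W$
in its span gives
$$h_U(2t)=h_W(2t)\leq(2t)^j\deg W+j\leq2(2t)^jsM^r\ .\eqno(2)$$

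Cut $W$ and $U$ by $j-1$ general hyperplanes. By Bertini's theorem we obtain a
horizontal curve $\Gamma$ and a variety $U'\supset\Gamma$. The latter is a
component of the zero set of its equations of degree $t$. The first difference of
the Hilbert function of a variety is at least the Hilbert function of a hyperplane
section. Therefore
$$h_U(2t)\geq\binom{t+j-1}{j-1}h_{U'}(t)\ .$$
Together with (2) and lemma 3.2 this yields $c(U')\leq\gamma s\delta M^{r+1}$, where
$\gamma$ depends only on $N$. In view of (1), we can fix $\delta$, independently
of $M$ and $W$, so that $c(U')<\phi_\Gamma(M)$. By lemma 3.1 we have
$\dim U'\geq r+1$, that is $\dim U\geq j+r$.

Choose a variety $Z$ of dimension $d=j+r$ with $W\subset Z\subset U$, and project it
birationally onto a hypersurface in $\bP^{d+1}$. The coordinate ring of this
hypersurface is free over a polynomial ring in $d+1$ variables, with generators of
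degrees $0,\ldots,\deg Z-1$. Using (2) and $M\leq2t/\delta$, we get
$$\min(\deg Z,t)\,\frac{t^d}{d!}\leq h_Z(2t)\leq2s\delta^{-r}(2t)^d\ .$$
Since $t$ tends to infinity with $M$, this bounds $\deg Z$.
\qed

The next lemma replaces Bertini's theorem when $Z$ is allowed to depend on $V$.
For a related result on embedded varieties see [Be].
\bigskip

{\bf Lemma 3.4 :} {\it Let $Z\subset\Pi$ be a subvariety with $c(Z)\leq c<M$, and
let $B$ be a horizontal component of $Z\cap V$. Then $\dim B=\dim Z-r$, and
$M^rH^r\cdot Z$ is numerically equivalent to $B+R$, where $R$ is an effective
cycle with
$$\deg R\leq2r\sqrt{c/M}\ M^r\deg Z\ .$$}

{\it Proof:} Choose $Z=Z_0\supset Z_1\supset\cdots\supset Z_r=B$, where $Z_i$ is a
component of $Z_{i-1}\cap\{F_i=0\}$. By lemma 3.1 the dimension drops by one at each
step. Write the cycle cut by $F_i$ on $Z_{i-1}$ as $Z_i+R_i$. It suffices to prove
$$\deg R_i\leq2\sqrt{cM}\ \deg Z_{i-1}\ ,\eqno(3)$$
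since we can then take $R=\sum_i(MH)^{r-i}\cdot R_i$.

Let $K$ be the algebraic closure of the field generated by the field of definition
of $Z$ and the coefficients of $F_1,\ldots,F_{i-1}$. Cut by general hyperplanes of
$\bP^N$ defined over $K$, until $Z_{i-1}$ becomes a surface $S_0$ and $Z_i$ a
horizontal curve $\Gamma$. By (A) there is a derivation killing $K$ such that
$\partial F_i$ does not vanish on $\Gamma$. Such a derivation preserves the ideal of
any variety defined over $K$, so $f(\Gamma)$ is not defined over $K$. As $S_0$ is
defined over $K$, it follows that $f(S_0)$ is a surface and that $\Gamma$ is not in
the singular locus of $S_0$.

Let $S$ be a resolution of $S_0$ defined over $K$. Write the divisor of $F_i$ on $S$
as $\Gamma+\Gamma'$, where $\Gamma$ now denotes the strict transform. Then
$\deg R_i=G\cdot\Gamma'$. A derivation killing $K$ acts on $\cO_S$. If locally
$F_i=\sigma\sigma'$, with equations $\sigma,\sigma'$ of $\Gamma,\Gamma'$, then
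$$\partial F_i\in(\sigma,\sigma')\ .\eqno(4)$$
In particular $\Gamma$ is not a component of $\Gamma'$.

Choose linear forms $\ell,\ell'$ in $z$ such that $\ell$ has no zero on
$\Gamma\cap\Gamma'$ and $\ell'/\ell$ is a non-constant function on $\Gamma$. By (A)
we can arrange that $\partial F_i=\ell^{M-c}g(\ell,\ell')$, with a non-zero binary
form $g$ of degree $c$. Then (4) gives
$$\Gamma\cdot\Gamma'\leq c\,H\cdot\Gamma\ .$$
Since $H^2>0$, we can write $\Gamma'\equiv\mu H+\Gamma_0$ and $G\equiv\nu H+G_0$, with
$\Gamma_0$ and $G_0$ orthogonal to $H$. Here $0\leq\mu<M$, and the last inequality
reads
$$\mu(M-\mu)H^2-\Gamma_0^2\leq c(M-\mu)H^2\ .$$
By the Hodge index theorem, $\mu\leq c$ and $-\Gamma_0^2\leq cMH^2$. Also
$-G_0^2\leq\nu^2H^2$, because $G^2>0$. The Cauchy-Schwarz inequality on the
orthogonal complement of $H$ now gives
$$G\cdot\Gamma'\leq(c+\sqrt{cM})\,\nu H^2\leq2\sqrt{cM}\ G\cdot H\ .$$
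As $G\cdot H\leq G^2=\deg Z_{i-1}$, this proves (3).
\qed

The last lemma provides derivations whose degree does not depend on $M$. They are
built from the familiar vector fields on the universal hypersurface [Vo, Si].
\bigskip

{\bf Lemma 3.5 :} {\it Let $C\subset Z\cap V$ be a curve. Assume that $Z$ is smooth
at the generic point of $C$ and that the $dF_i$ are independent on its tangent
space there. Let $B$ be the component of $Z\cap V$ containing $C$. There are an
integer $\Delta\geq1$, bounded in terms of $\Pi$ and $\deg Z$, and a family of additive
operators
$$\theta:H^0(B,aH+bH')\longrightarrow H^0(B,aH+bH'+\Delta G),\qquad a,b\in{\bf Z},$$
with the following property. If a section $\sigma$ vanishes to order exactly $k>0$
at the generic point of a subvariety $W$ with $C\subset W\subset B$, then some
$\theta\sigma$ vanishes there to order exactly $k-1$.}
\medskip

{\it Proof:} For each $i$ and each monomial $\mu$ of degree $M$ in $z$, choose a
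derivation $\partial_i[\mu]$ of $\C$ which sends $F_i$ to $\mu$ and kills the other
$F_j$. Define $\partial_i[\Phi]$ for all forms $\Phi$ of degree $M$ by linearity. Let
${\cal M}$ be the free $\C[z,w]$-module generated by the $\partial_i[\mu]$ and the
partial derivatives in $z$ and $w$. Its elements act as derivations of $\C[z,w]$. The
elements
$$z_a\,\partial_i[z_b\nu]-z_b\,\partial_i[z_a\nu],\qquad
z_a\frac{\partial}{\partial z_b}-\sum_i\partial_i\Big[z_a\frac{\partial F_i}{\partial z_b}\Big],
\qquad\frac{\partial}{\partial w_a}\ ,$$
where $\nu$ runs through the monomials of degree $M-1$, kill every $F_j$. At each
point with $z\neq0$ they span the kernel of $\theta\mapsto(\theta F_j)_j$ on the fibre
of ${\cal M}$, because the ideal of a point of $\bP^{N_1}$ is generated by linear
forms. Multiply them in all possible ways by monomials so as to obtain derivations
of bidegree $(1,1)$. These still span the kernel wherever $z\neq0$ and $w\neq0$.

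Let $\rho$ be the codimension of $Z$ in $\Pi$ and $s=\deg Z$. General linear
projections of $Z$ provide forms $g_1,\ldots,g_\rho$ of bidegree $(s,s)$ which vanish
on $Z$ and have independent differentials at the generic point of $C$. For any
$\theta_0,\ldots,\theta_\rho$ among the above derivations of bidegree $(1,1)$, put
$$\theta=\sum_{a=0}^{\rho}(-1)^a\det\big((\theta_bg_j)_{b\neq a,\ j}\big)\ \theta_a\ .$$
This derivation has bidegree $(\Delta,\Delta)$ with $\Delta=1+\rho(s+1)$, and it kills
all $F_i$ and $g_j$. These forms generate the ideal of $B$ after localisation at the
ideal of $C$. So $\theta$ induces a derivation of the bihomogeneous coordinate ring
of $B$ and of its localisations, and hence acts on sections as stated.

Let ${\mathfrak m}$ be the maximal ideal of the cone over $B$ at the generic point of
the cone over $W$. The $dF_i$ and $dg_j$ are independent at this point. By Cramer's
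rule the $\theta$ span there the subspace of the fibre of ${\cal M}$ which
annihilates all $F_i$ and $g_j$. This subspace contains the tangent space of the cone
over $B$. Hence the linear forms induced by the $\theta$ on
${\mathfrak m}/{\mathfrak m}^2$ span the dual space. On
${\mathfrak m}^k/{\mathfrak m}^{k+1}=S^k({\mathfrak m}/{\mathfrak m}^2)$ each $\theta$
acts by contraction with its linear form. One of these contractions is non-zero on
the initial form of $\sigma$.
\qed

We can now prove that (a) implies (b). Let $t_M\in[0,\lambda]$ be the least $t\geq0$
such that $L+tH$ is nef on $P\cap V_M$. It is enough to show that $t_M\to0$. Indeed
$L+(\lambda+1)H=G$ is ample, so $L+\epsilon H$ is ample on $P\cap V_M$ for
$\epsilon>t_M$, and ampleness is an open condition in families.

Suppose instead that $t_M\to t>0$ along a sequence of values of $M$. From now on $M$
is a large member of this sequence, and ``bounded'' means bounded independently of
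$M$. By the minimality of $t_M$ there is a curve $C=C_M$ in $P\cap V_M$ with
$$0\leq(L+t_MH)\cdot C<\frac1M\,H\cdot C\ .\eqno(5)$$
It is horizontal. Let $d$ be the least integer such that, along some subsequence,
$C$ lies in a subvariety $Z=Z_M\subset P$ of dimension $d$ and bounded degree. Such an
integer exists, since one may take $Z=P$. We pass to this subsequence and shall
contradict the minimality of $d$.

The numbers $c(Z)$ are bounded. The singular locus of $Z$ lies in a proper
hypersurface section of bounded degree, so by minimality it does not contain $C$ for
large $M$. By lemma 3.1, lemmas 3.4 and 3.5 apply to the component $B$ of $Z\cap V$
containing $C$. Put $m=\dim B=d-r\geq1$. Note that $\deg B\leq M^r\deg Z$.
\medskip

We first find a class which is big on $B$ and negative on $C$. Lemma 3.1, applied to
the products of $f(Z)$ and $f(C)$ with $\bP^{N_2}$, shows that $j=d-\dim f(Z)$ is less
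than $m$. For this $j$ we have $L^j\cdot H^{d-j}\cdot Z=H'^j\cdot H^{d-j}\cdot Z\geq1$.
By (a), all terms in the binomial expansion of $(L+\tau H)^m\cdot H^r\cdot Z$ are
non-negative for $\tau>0$. Thus
$$(L+\tau H)^m\cdot H^r\cdot Z\geq\min(1,t)^m\qquad\mbox{for}\quad\tau\geq t\ .$$
By lemma 3.4, the left side differs from $M^{-r}(L+\tau H)^m\cdot B$ by $O(M^{-1/2})$,
uniformly for $\tau\in[t,t+1]$. Hence there is a rational $\delta\in(0,1)$, independent
of $M$, such that
$$(L+\tau H)^m\cdot B>m\delta\,(L+\tau H)^{m-1}\cdot G\cdot B$$
for all these $\tau$ and large $M$. Fix a rational $\tau$ with $t<\tau<t+\delta/4$, and
put
$$D=L+\tau H-\delta G\ .$$
For large $M$ the class $L+\tau H$ is nef on $B$. Siu's criterion [Laz, 2.2.15] says that
a difference $A-A'$ of nef classes on an $m$-fold is big if $A^m>mA^{m-1}\cdot A'$. So $D$
is big on $B$. On the other hand, (5) gives
$$D\cdot C<-\frac\delta2\,G\cdot C\ .\eqno(6)$$

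We now differentiate a section, following the method of Ein, K\"uchle and Lazarsfeld
[E-K-L]. Choose a non-zero $\sigma\in H^0(B,kD)$, where $k$ is so divisible that
$$u=\frac{k\delta}{2m\Delta}$$
is an integer. Applying $\nu$ of the operators of lemma 3.5 to $\sigma$ gives a section of
$kD+\nu\Delta G$. By (6) it vanishes on $C$ if $\nu\leq mu$. For $0\leq i\leq m$ let
${\cal J}_i\subset\cO_B$ be the ideal sheaf generated by all these sections with
$\nu\leq iu$. Choose components $W_i$ of the zero sets of the ${\cal J}_i$ with
$$B\supsetneq W_0\supset W_1\supset\cdots\supset W_m\supset C\ .$$
For dimension reasons $W_i=W_{i+1}$ for some $i$. Call this variety $W$, and let $\gamma$
be its codimension in $B$. All derivatives of order at most $u$ of the generators of
${\cal J}_i$ vanish on $W$. By lemma 3.5, these generators vanish to order greater than $u$
at the generic point of $W$.

Fix an integer $\beta$ such that $\beta G-D-\delta G$ is a non-negative combination of $H$
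and $H'$. Then ${\cal J}_i(k\beta G)$ is globally generated. So $W$ is a component of the
intersection of $\gamma$ general members of this linear system on $B$, with multiplicity at
least $u^\gamma$. The other contributions to their intersection product have non-negative
degree [Fu, 12.2]. Therefore
$$u^\gamma\deg W\leq(k\beta)^\gamma\deg B\ .$$
The ratio $k/u$ is bounded, and hence so is $M^{-r}\deg W$.

By lemma 3.3, $W$ lies in a variety $Z'$ of bounded degree and of dimension
$\dim W+r<d$. A component of $Z\cap Z'$ containing $C$ has bounded degree by B\'ezout's
theorem, and dimension less than $d$. This contradicts the choice of $d$.
\qed

\section{Proof of theorem 2.2}

Put $E_{k,l}=S^kE\otimes(\det E)^l$ and $E_{-1,l}=0$. For $k\geq-1$ and $l\geq1$ the line
bundle ${\cal L}=\cO(k+2)\otimes(\det E)^{l-1}$ is ample on $P=\bP(E)$. Since
$\Omega^1_{P/X}=\cO(-2)\otimes\det E$, the filtration of $\Omega_P^{p+1}$ gives an exact
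sequence
$$H^{p+1,q}(P,{\cal L})\to H^{p,q}(X,E_{k,l})\to H^{p+1,q+1}(X,E_{k+2,l-1})\to
H^{p+1,q+1}(P,{\cal L})\ .$$
By the Kodaira-Akizuki-Nakano theorem the middle arrow is surjective for $p+q\geq n$ and
bijective for $p+q>n$. Surjectivity gives vanishing under (i) by induction on $k$, starting
from $k=-1$ and $k=0$. Bijectivity gives
$$H^{p,q}(X,E_{k,l})\simeq H^{p+l,q+l}(X,S^{k+2l}E)\qquad\mbox{for}\quad p+q>n\ .\eqno(7)$$
The right side vanishes trivially under (ii), and by theorem 2.1 under (iii).

It remains to construct examples. We use the coverings of Bloch-Gieseker and Kawamata.
\bigskip

{\bf Covering Lemma [Laz, 4.1.10, 4.1.12] :} {\it Let $\nu\geq1$ and let $A$ be a line
bundle on $X$. There is a finite surjective morphism $\tau$ from a smooth variety to $X$
such that $\tau^*A$ is a $\nu$-th power. For a smooth divisor $D$ there is such a morphism
with $\tau^*D=\nu D'$ and $D'$ smooth.}
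\bigskip

The trace map shows that $\tau^*$ is injective on all groups $H^{a,b}(X,\cF)$. We say that
a pair $(X,E)$, with $E$ ample, has {\it type} $(a,b,k)$ if $H^{a,b}(X,S^kE^*)\neq0$. A vector
space over a point has type $(0,0,0)$.
\bigskip

{\bf Lemma 4.1 :} {\it For every $a\geq0$ there is a pair of rank two, dimension $2a$ and
type $(a,0,a)$.}
\medskip

{\it Proof:} We may assume $a\geq1$. Let $X$ be a smooth compact quotient of the domain of
positive planes for a hermitian form of signature $(2,a)$, by a torsion-free lattice in
$SU(2,a)$. Such lattices exist by [Bo]. Let $U$ and $U'$ be the tautological subbundle and
quotient bundle. The Hodge bundle $U$ has semipositive curvature, hence is nef. Moreover
$\Omega^1_X=U\otimes U'^*$ and $\det U'^*=\det U$. This line bundle is ample, being a root of
the canonical bundle. By Cauchy's formula $\Omega^a_X$ contains $S^aU\otimes\det U$. On a
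covering, take $E=U\otimes(\det U)^{1/a}$.
\qed

{\bf Lemma 4.2 :} {\it Let $(X,E)$ have rank $e$, dimension $e(a+b)$ and type $(a,b,k)$,
where $k\geq1$ unless $X$ is a point. Assume $a=0$ or $e=2$. Then for every $k'>k$ there is a
pair of rank $e$, dimension $e(a+b+1)$ and type $(a,b+1,k')$.}
\medskip

{\it Proof:} After passing to a covering, there is an ample line bundle $A$ such that
$E_1=E\otimes A^{k-k'}$ is ample. With $L=A^k$ we have $S^kE=S^kE_1\otimes L^{k'-k}$. Let
$\pi:P\to X$ be the bundle of lines in $F=E_1\oplus L$, with tautological sequence
$$0\to\ell\to\pi^*F\to Q\to0\ .$$
The lines in $E_1$ form a smooth divisor $D$ with $\cO(D)=\ell^{-1}\otimes L$. For small
$\delta>0$ the twist $Q\langle-\delta L\rangle$ is nef, and $\delta L+D/\nu$ is ample for large
$\nu$. Take such a $\nu>k'$ and a covering $\tau:X'\to P$ with $\tau^*D=\nu D'$. Then
$E'=\tau^*Q\otimes\cO(D')$ is ample.

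The sheaf $\Omega^a_P(\log D)(-D)$ consists of the forms whose restriction to $D$ is zero.
Their pull-backs vanish to order at least $\nu-1$ along $D'$. Conversely, the trace of a form
vanishing along $D'$ restricts to zero on $D$. So this sheaf is a direct summand of
$\tau_*(\Omega^a_{X'}(-k'D'))$, and it suffices to show that $H^{b+1}(P,{\cal G})\neq0$ for
$${\cal G}=\Omega^a_P(\log D)(-D)\otimes S^{k'}Q^*\ .$$
As $\Omega^1_{P/X}(\log D)=E_1^*\otimes\ell$, the bundle ${\cal G}$ has a filtration with quotients
$$\pi^*(\Omega_X^{a-i}\otimes\Lambda^iE_1^*\otimes L^{-1})\otimes\ell^{i+1}\otimes S^{k'}Q^*,
\qquad0\leq i\leq e\ ,$$
in which the term $i=0$ is a subbundle. Their direct images are computed from
$$0\to S^{k'}Q^*\to\pi^*S^{k'}F^*\to\pi^*S^{k'-1}F^*\otimes\ell^{-1}\to0\ .$$
For $i=0$ we get $\Omega_X^a\otimes S^{k'-1}F^*\otimes L^{-1}$ in degree $1$. For $0<i<e$ we get
zero, and for $i=e$ we get $\Omega_X^{a-e}\otimes S^{k'}F^*$ in degree $e$. This yields an exact
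sequence
$$H^{a-e,b-e}(X,S^{k'}F^*)\to H^{a,b}(X,S^{k'-1}F^*\otimes L^{-1})\to H^{b+1}(P,{\cal G})\ .$$
The first group is trivially zero if $a=0$. If $e=2$, it is zero by theorem 2.1, applied to
the summands $S^jE_1\otimes L^{k'-j}$ of $S^{k'}F$. The second group contains
$H^{a,b}(X,S^kE^*)\neq0$.
\qed

We now prove the converse part of theorem 2.2. By (7) we may assume $l=0$. Put $a=n-p$,
$b=n-q$ and $s=p+q-n\geq1$, so that $n=a+b+s$. The failure of (i) and (iii) means that
$s\leq k$ and $s\leq a+b$. By Serre duality we need a pair of dimension $n$ and type
$(a,b,k)$.

If $b\geq1$, write $s=a_0+b_0$ with $0\leq a_0\leq a$ and $1\leq b_0\leq b$. Lemma 4.1 and
$b_0$ applications of lemma 4.2 give a pair of dimension $2s$ and type $(a_0,b_0,k)$. If $b=0$
and $k=s$, lemma 4.1 gives such a pair directly, with $a_0=s$ and $b_0=0$.

Let $A$ be a line bundle of degree one on a curve $C$ of genus greater than $k+1$. Both
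$H^{1,0}(C,A^{-k})$ and $H^{0,1}(C,A^{-k})$ are non-zero. Replacing $(X,E)$ by
$(X\times C,E\boxtimes A)$ therefore raises the dimension by one, and allows us to raise either
$a_0$ or $b_0$ by one. After $a+b-s$ steps we reach dimension $n$ and type $(a,b,k)$.
\qed

Remarks: In any rank, lemma 4.2 applied $b$ times to a point gives an ample bundle on a
variety of dimension $n=eb$ with
$$H^{n,n-n/e}(X,S^kE)\neq0\ ,$$
for any prescribed $k\geq b$. Non-vanishing in this degree goes back to Demailly's examples on
Grassmannians [Dem]. Thus the best denominator in theorem 2.1 lies between $e$ and $2^{e-1}$.
These numbers agree for $e\leq2$. We do not know whether $e$ suffices in general.
\medskip

Uniformity in $k$ is what the study of formal neighbourhoods requires. For example, let $X$ be
a submanifold of a complex manifold, with ample normal bundle $N$ of rank $e$. If $n>2^e$,
theorem 2.1 gives $H^1(X,S^kN^*)=H^2(X,S^kN^*)=0$ for all $k\geq1$. So every line bundle on $X$
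extends, uniquely up to isomorphism, to each infinitesimal neighbourhood.
\bigskip

{\bf References.}

\begin{itemize}

\item{[Ar]} D. Arapura, {\it Frobenius amplitude and strong vanishing theorems for vector
bundles}, with an appendix by D.S. Keeler, Duke Math. J. {\bf 121} (2004), 231-267.

\item{[Be]} O. Benoist, {\it Le th\'eor\`eme de Bertini en famille}, Bull. Soc. Math. France
{\bf 139} (2011), 555-569.

\item{[B-G]} S. Bloch, D. Gieseker, {\it The positivity of the Chern classes of an ample vector
bundle}, Invent. Math. {\bf 12} (1971), 112-117.

\item{[Bo]} A. Borel, {\it Compact Clifford-Klein forms of symmetric spaces}, Topology {\bf 2}
(1963), 111-122.

\item{[Ch]} P.-E. Chaput, {\it Th\'eor\`emes d'annulation et lieux de d\'eg\'en\'erescence en petit
corang}, Doc. Math. {\bf 9} (2004), 499-525.

\item{[C-N-X]} G. Chen, S. Nie, Y. Xu, {\it A numerical criterion for complex Hessian type
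equations on projective manifolds}, arXiv:2608.03815.

\item{[C-Y]} N. Chen, D. Yang, {\it Subvarieties of low degree on general hypersurfaces},
arXiv:2510.11865.

\item{[Dem]} J.-P. Demailly, {\it Vanishing theorems for tensor powers of an ample vector
bundle}, Invent. Math. {\bf 91} (1988), 203-220.

\item{[E-K-L]} L. Ein, O. K\"uchle, R. Lazarsfeld, {\it Local positivity of ample line bundles},
J. Differential Geom. {\bf 42} (1995), 193-219.

\item{[Fa]} G. Faltings, {\it Verschwindungss\"atze und Untermannigfaltigkeiten kleiner
Kodimension des komplex-projektiven Raumes}, J. reine angew. Math. {\bf 326} (1981), 136-151.

\item{[Fu]} W. Fulton, {\it Intersection Theory}, second edition, Springer, 1998.

\item{[Gr]} P.A. Griffiths, {\it Hermitian differential geometry, Chern classes, and positive
vector bundles}, in Global Analysis, Univ. Tokyo Press (1969), 185-251.

\item{[H-K-M]} Y. Huang, B. Kadets, O. Martin, {\it Low degree subvarieties of universal
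hypersurfaces}, arXiv:2506.08848.

\item{[K\"u]} A. K\"uronya, {\it Positivity on subvarieties and vanishing of higher cohomology},
Ann. Inst. Fourier {\bf 63} (2013), 1717-1737.

\item{[L-N1]} F. Laytimi, W. Nahm, {\it Vanishing theorems for products of exterior and
symmetric powers}, arXiv:math/9809064.

\item{[L-N2]} F. Laytimi, W. Nahm, {\it A generalization of Le Potier's vanishing theorem},
Manuscripta Math. {\bf 113} (2004), 165-189.

\item{[Laz]} R. Lazarsfeld, {\it Positivity in Algebraic Geometry I, II}, Springer, 2004.

\item{[LeP]} J. Le Potier, {\it Annulation de la cohomologie \`a valeurs dans un fibr\'e vectoriel
holomorphe positif de rang quelconque}, Math. Ann. {\bf 218} (1975), 35-53.

\item{[Ma]} L. Manivel, {\it Vanishing theorems for ample vector bundles}, Invent. Math.
{\bf 127} (1997), 401-416.

\item{[M-R]} V.B. Mehta, A. Ramanathan, {\it Semistable sheaves on projective varieties and their
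restriction to curves}, Math. Ann. {\bf 258} (1982), 213-224.

\item{[Si]} Y.-T. Siu, {\it Hyperbolicity in complex geometry}, in The Legacy of Niels Henrik
Abel, Springer (2004), 543-566.

\item{[Vo]} C. Voisin, {\it On a conjecture of Clemens on rational curves on hypersurfaces},
J. Differential Geom. {\bf 44} (1996), 200-213.

\end{itemize}

\end{document}
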